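\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array,booktabs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\oG}{\overline{G}}
\newcommand{\obG}{\overline{\mathbf{G}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nsc}{\nu_{\mathrm{sc}}}
\newcommand{\nad}{\nu_{\mathrm{ad}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\cores}{cor}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}

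\title[Lattices of Minimal Covolume in Higher Rank]
{Definite Forms and Lattices of Minimal Covolume in Split $p$-adic Groups of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the minimal covolume of a lattice in a split simple $p$-adic group of rank at least two, simply connected or adjoint, as a finite minimum of products of special $L$-values. Over $\Q_p$ we evaluate this minimum in closed form. We do so for every prime $p$ when the Weyl group contains $-1$. For the other groups, including $\SL_n$ and $\PGL_n$ for all $n\geq3$, we do so for a set of primes of density $15/16$ that contains every $p<47$, and we prove that no finite list of number fields can cover all primes. Previously the minimum was known for one $p$-adic group of higher rank, namely $\PGL_3(\Q_2)$.
\end{abstract}
\maketitle

\section{Introduction}

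How small can the covolume of a lattice in a given simple group be? Siegel \cite{Si} answered this for $\SL_2(\mathbb R)$, and Gehring, Marshall and Martin \cite{GM,MM} answered it for $\SL_2(\mathbb C)$. In higher rank, Thilmany \cite{Th} treated $\SL_n(\mathbb R)$ and D\v{z}ambi\'c--Holm--K\"ohl \cite{DHK} treated $\Sp_{2n}(\mathbb R)$. Over $\F_q((t))$, Lubotzky \cite{Lu} settled the case of $\SL_2$, and Salehi Golsefidy \cite{SG} that of most Chevalley groups. In all these higher-rank results the minimum is attained by the standard integral lattice.

Over a $p$-adic field $K$ there is no standard lattice, and much less is known. The case of $\SL_2(K)$ was begun in \cite{Lu}, continued by Lubotzky--Weigel \cite{LW} for odd $p$, and recently completed by Du \cite{Du} for $p=2$. In higher rank, Allcock--Kato \cite{AK} showed that $\PGL_3(\Q_2)$ has two densest lattices, of covolume $1/21$. We know of no other higher-rank case in the literature. Thilmany reported on work in progress with Salehi Golsefidy on $\SL_n(\Q_p)$, by way of Prasad's volume formula, in a 2019 seminar \cite{Th2}; the announcement states no results.

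The arguments of \cite{Lu,LW,Du,AK} follow finite vertex stabilizers through the building, which is not feasible in large rank. On the other hand, lattices of higher rank are arithmetic, and they come from totally definite groups over number fields. Three difficulties then appear. The best field need not be $\Q$, and it changes with $p$. A definite group often cannot be quasi-split at all finite places. Finally, the index of an arithmetic group in its normalizer involves class groups, and it can reverse the order of two candidates.

Throughout, $G$ is the group of $K$-points of a split, simply connected, almost simple group of rank $r\geq 2$, and $\oG$ is the group of $K$-points of its adjoint group. The Haar measure gives volume $1$ to the $\mathcal O_K$-points, as in \cite{Du,AK}. We write $\lambda(G)$ and $\lambda(\oG)$ for the minimal covolumes, and $\xi_m$ for a primitive $m$-th root of unity.

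Let $E$ be a CM field, $k$ its maximal real subfield, $d=[k:\Q]$, and $\chi$ the character of $E/k$. Put
\[
a_j(E)=\begin{cases}2^{-d}|\zeta_k(1-j)|,& j\text{ even},\\ 2^{-d}|L(1-j,\chi)|,& j\text{ odd},\end{cases}
\qquad M_n(E)=\prod_{j=2}^na_j(E).
\]
Set $m_n=m_n'=M_n$ if $n$ is odd, and $m_n=m_n'=2M_n$ if $n$ is even and $4\mid nd$. If $n\equiv2\pmod 4$ and $d=1$, set
\[
m_n=M_n\cdot\min_{q\ne p}\epsilon_qc_q,\qquad m_n'=M_n\cdot\min_{q\neq p}\epsilon'_qc_q ,
\]
where $q$ runs through the primes and
\begin{equation}\label{eq:cA}
c_q=q^{n/2}-1,\qquad \frac{q^n-1}{q+1},\qquad\text{or}\quad\prod_{i=1}^{n/2}(q^{2i-1}-1)
\end{equation}
according as $q$ is ramified, inert or split in $E$. Here $\epsilon_q=1$ if $q$ is not inert, $\epsilon'_q=1$ if $q$ is not inert and is a square in $\Q_p$, and each equals $2$ otherwise. If $E\subset K$, let $\iota_n(E)$ be the order of the image in $K^\times/K^{\times n}$ of the squares of the roots of unity of $E$.

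\begin{mainthm}\label{thm:A}
Let $n\geq3$. Suppose that one of $-1,-2,-3,-7$ is a square in $\Q_p$; this holds for all $p<47$ and for a set of primes of density $15/16$. Then $\lambda(\PGL_n(\Q_p))=m_n(E)$, where $E$ is the first field in row $n$ below that embeds in $\Q_p$.
\begin{center}\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{ll}
\toprule
$n$ & generator of $E$ \ (and $m_n(E)$)\\ \midrule
$3$ & $\xi_{12}\,(\frac1{864})$, $\xi_5\,(\frac1{600})$, $\sqrt{-3}\,(\frac1{216})$, $\xi_7\,(\frac1{147})$, $\xi_8\,(\frac1{128})$,\\
 & $\sqrt{-1}\,(\frac1{96})$, $\sqrt{-7}\,(\frac1{21})$, $\sqrt{-2}\,(\frac1{16})$\\
$4$ & $\xi_5\,(\frac1{72000})$, $\sqrt{-3}\,(\frac1{25920})$, $\sqrt{-1}\,(\frac1{11520})$, $\sqrt{-7}\,(\frac1{2520})$, $\sqrt{-2}\,(\frac1{1920})$\\
$5$ & $\sqrt{-3},\ \sqrt{-1},\ \xi_5,\ \sqrt{-7},\ \sqrt{-2}$\\
$6$ & $\sqrt{-3},\ \sqrt{-1},\ \xi_5,\ \sqrt{-2},\ \sqrt{-7}$\\
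$7$ & $\sqrt{-3},\ \sqrt{-1},\ \sqrt{-7},\ \xi_5,\ \sqrt{-2}$\\
$10,14,18$ & $\sqrt{-3},\ \sqrt{-1},\ \sqrt{-2},\ \sqrt{-7}$\\
all other $n$ & $\sqrt{-3},\ \sqrt{-1},\ \sqrt{-7},\ \sqrt{-2}$\\ \bottomrule
\end{tabular}
\end{center}
Moreover, $\lambda(\SL_n(\Q_p))=|\mu_n(\Q_p)|^{-1}\min_E\iota_n(E)\,m_n'(E)$, where $E$ runs through the fields of row $n$ that embed in $\Q_p$.
\end{mainthm}

\begin{cor}\label{cor:23}
For every $n\geq3$,
\begin{align*}
\lambda(\SL_n(\Q_2))&=M_n(\Q(\sqrt{-7}))\cdot\begin{cases}\min\{7^{n/2}-1,\ (3^n-1)/4\},& n\equiv2\pmod4,\\ 1,&\text{otherwise},\end{cases}\\
\lambda(\SL_n(\Q_3))&=M_n(\Q(\sqrt{-2}))\cdot\begin{cases}2^{n/2}-1,& n\equiv2\pmod4,\\ 1,&\text{otherwise}.\end{cases}
\end{align*}
Up to automorphisms, each of $\PGL_n(\Q_2)$ and $\PGL_n(\Q_3)$ has exactly two lattices of minimal covolume if $n$ is odd, and exactly one if $n$ is even.
\end{cor}

For $\PGL_3(\Q_2)$ this recovers the value $1/21$ and the two lattices of \cite{AK}.

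We turn to the other types, and regard $B_2$ as $C_2$ and $D_3$ as $A_3$. Let $d_1,\dots,d_r$ be the degrees of the Weyl group, and let $z$ be the order of the algebraic center. Put
\begin{equation}\label{eq:c}
c(q)=\begin{cases}
q^r-1,& B_r,\\
\prod_{i=1}^{r/2}(q^{4i-2}-1),& C_r,\ r\text{ even},\\
\prod_{i=1}^{r}(q^i+(-1)^i),& C_r,\ r\text{ odd},\\
(q^r-1)(q^{r-1}-1)/(q+1),& D_r,\\
(q^5-1)(q^9-1)(q^{14}-1)/(q+1),& E_7.
\end{cases}
\end{equation}

\begin{mainthm}\label{thm:other}
Let $K=\Q_p$.

\textup{(1)} Suppose the type is $B_r$, $C_r$, $D_r$ with $r$ even, $E_7$, $E_8$, $F_4$ or $G_2$, and let $p$ be any prime. Put $M=2^{-r}\prod_i|\zeta(1-d_i)|$. Put $c=c(2)$ if $p$ is odd and $c=c(3)$ if $p=2$. Then
\[
(\lambda(G),\lambda(\oG))=\begin{cases}
(\frac1{28800},\frac1{14400}),& C_2,\ p\equiv\pm1\pmod5,\\[2pt]
(\frac{67}{72576000},\frac{67}{36288000}),& C_3,\ p\equiv\pm1\pmod5,\\[2pt]
(M,\ zM),& G_2,\ F_4,\ E_8,\ B_{4m-1},\ B_{4m},\ D_{4m},\\
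(cM/2,\ zcM/2),&\text{all other cases with }p\equiv\pm1\pmod8,\\
(cM,\ zcM/2),&\text{all other cases with }p\not\equiv\pm1\pmod8.
\end{cases}
\]

\textup{(2)} Suppose the type is $D_r$ with $r$ odd, or $E_6$, and let $p$ be as in Theorem \ref{thm:A}. Let $E$ be the first of $\Q(\sqrt{-3})$, $\Q(\sqrt{-1})$, $\Q(\sqrt{-7})$, $\Q(\sqrt{-2})$ that embeds in $\Q_p$, and write $a_j=a_j(E)$. Then
\[
\lambda(\oG)=\begin{cases}2a_2a_4\cdots a_{2r-2}\cdot a_r,&D_r,\\ a_2a_5a_6a_8a_9a_{12},&E_6,\end{cases}
\qquad \lambda(G)=\frac{\iota_z(E)}{|\mu_z(\Q_p)|}\,\lambda(\oG).
\]
\end{mainthm}

For instance, $\lambda(G_2(\Q_p))=1/12096$ for every $p$. Both theorems are evaluations of the following formula. A \emph{datum} consists of a totally real field $k$ with a completion $K$, an extension $E/k$ of degree at most $3$, and at most one further place of $k$. To a datum we attach a product $M$ of $L$-values, an elementary local factor $c$, a twisted form $Z$ of the center, and two finite Selmer groups $S^0\subset S$. The definitions are in Sections \ref{sec:prelim} and \ref{sec:construction}.

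\begin{mainthm}\label{thm:general}
For every finite extension $K/\Q_p$ and every type of rank at least $2$,
\[
\lambda(G)=\min\frac{|Z(k)|\,cM}{|Z(K)|\,|S^0|},\qquad \lambda(\oG)=\min\frac{z\,|Z(k)|\,cM}{|S|},
\]
where the minima are taken over all data. Only finitely many data give a value below any prescribed bound.
\end{mainthm}

For the primes excluded from Theorems \ref{thm:A} and \ref{thm:other}(2), and for $K\neq\Q_p$, we obtain this finite minimization but no table. The next result shows that a finite table covering all primes cannot exist. It also identifies the field in large rank for every $K$.

\begin{mainthm}\label{thm:vary}
\textup{(1)} Fix a type $A_r$, $D_r$ with $r$ odd, or $E_6$, and let $K=\Q_p$. Then $\lambda(G)$ and $\lambda(\oG)$ are unbounded as $p$ varies. For each $d_0$ there is a set of primes of positive density for which every lattice of minimal covolume has $[k:\Q]>d_0$.

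\textup{(2)} Fix $K$ and let $n$ be large. Every lattice of minimal covolume in $\SL_n(K)$ or $\PGL_n(K)$ has $[k:\Q]=[K:\Q_p]$, and its field $E$ has the least discriminant among the data of this degree. For $K=\Q_p$, it is the imaginary quadratic field of least absolute discriminant in which $p$ splits.
\end{mainthm}

Our framework is that of Prasad \cite{Pr}, Borel--Prasad \cite{BP} and Rohlfs \cite{Ro}, with masses written as $L$-values following Gross \cite{Gr}. Mohammadi--Salehi Golsefidy \cite{MS} applied it to $p$-adic groups in order to classify vertex-transitive lattices. Local factors like those of Section \ref{sec:local} were compared for real groups of rank one in \cite{Be,ES,EK}. The use of regulator bounds and Hilbert class fields in Appendix \ref{app} follows Prasad--Yeung \cite{PY}, in whose lists our small CM fields also occur. What we add is an exact treatment of the normalizer index through Poitou--Tate duality, the reduction to a single exceptional place, and a comparison of all number fields that is uniform in the rank.

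Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:local} compares parahoric subgroups with their normalizers. Section \ref{sec:construction} constructs the candidate lattices and computes their covolumes. Section \ref{sec:proof} proves the four theorems. Appendix \ref{app} lists the CM fields of small mass.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Facts}
For a number field $F$ we write $D_F$, $\rd(F)$, $h_F$ and $h_F^+$ for the absolute discriminant, root discriminant, class number and narrow class number. Put
\[
g=\tfrac12\dim G=\sum_i(d_i-\tfrac12),\qquad \gamma_j=\frac{(j-1)!}{(2\pi)^j},\qquad C=\prod_i\gamma_{d_i}.
\]
We call $A_r$, $D_r$ with $r$ odd, and $E_6$ the \emph{CM types}. A pair $(k,E)$ is \emph{admissible} if $k$ is totally real and
\begin{itemize}
\item in the CM types, $E$ is a totally imaginary quadratic extension of $k$;
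\item in type $D_r$ with $r$ even, $E$ is totally real and $[E:k]\le2$, or $[E:k]\leq3$ if $r=4$;
\item in all other types, $E=k$.
\end{itemize}
An admissible pair determines a quasi-split simply connected $k$-group $\bG^*$, split by the Galois closure of $E/k$. These are exactly the quasi-split groups with a compact inner form at each infinite place, because for such a form complex conjugation acts on the Dynkin diagram by the opposition involution.

Put $d=[k:\Q]$ and $f=D_E/D_k^{[E:k]}$. Let $Z$ be the center of $\bG^*$, which is also the center of each inner form. Let $A$ be its Cartier dual, and put
\[
\tau=|A(k)|,\qquad \tau_v=|A(k_v)|.
\]
In the CM types, $A=\Z/z$ with $\operatorname{Gal}(E/k)$ acting by $-1$, so that $\tau=\gcd(z,2)$ and $Z(k)=\mu_z(E)$. In all types $\tau\leq|Z(k)|\le z$.

Let $V_j$ be the Galois representation on the basic Weyl group invariants of degree $j$. The \emph{mass} of $(k,E)$ is
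\begin{equation}\label{eq:mass}
M=2^{-rd}\prod_j|L(1-j,V_j)|=D_k^{\,g}f^{\sigma}C^d\prod_jL(j,V_j).
\end{equation}
The second equality is the functional equation. Here $\sigma$ is the sum of $d_i-\frac12$ over the odd $d_i$ in the CM types, and $\sigma=r-\frac12$ in type $D_r$. In the remaining types $f=1$. The last product in \eqref{eq:mass} exceeds $1$ by \cite[2.10(iv)]{Pr}. In the CM types $M=\prod_ia_{d_i}(E)$, where
\begin{equation}\label{eq:aj}
a_j(E)=\begin{cases}D_k^{\,j-1/2}\gamma_j^d\,\zeta_k(j),&j\text{ even},\\ (D_kf)^{j-1/2}\gamma_j^d\,L(j,\chi),&j\text{ odd},\end{cases}
\qquad \zeta(j)^{-d}\le L(j,\chi)\le\zeta(j)^d .
\end{equation}

\subsection{Arithmetic Lattices and Their Covolumes}
Let $v$ be a finite place of $k$ with residue field $\F_q$, and let $\bG$ be an inner form of $\bG^*$ over $k_v$. A parahoric subgroup $P\subset\bG(k_v)$ is \emph{standard} if $\bG$ is quasi-split and $P$ is special, and moreover $P$ is hyperspecial when $\bG$ splits over an unramified extension. Let $[P]$ be the prime-to-$q$ part of the number of $\F_q$-points of the reductive quotient of $P$. All standard parahorics $P^*$ have the same $[P^*]$, and we put
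\[
\rho(P)=[P^*]/[P].
\]
If $P\subset P'$, then $\rho(P)=[P':P]\,\rho(P')$. The group $H^1(k_v,Z)$ is the cokernel of $\bG(k_v)\to\obG(k_v)$, and so it permutes the conjugacy classes, or \emph{types}, of parahorics. We refer to \cite{Ti} for this action and for the reductive quotients.

Now let $\bG$ be an inner form of $\bG^*$ over $k$ that is compact at every infinite place. Suppose it splits at a place $v_0$ with $k_{v_0}\cong K$, and identify $\bG(k_{v_0})$ with $G$. Let $P=(P_v)_{v\ne v_0}$ be a family of parahorics whose product is open in the adelic group. Let $\overline\Gamma_P\subset\obG(k)$ be the group of elements normalizing every $P_v$, and let $\Gamma_P$ be its preimage in $G$. Put
\begin{align*}
S_P&=\{x\in H^1(k,Z):\ x_v=1\text{ for }v\mid\infty,\ x_v\text{ fixes the type of }P_v\text{ for finite }v\ne v_0\},\\
S_P^0&=\{x\in S_P:\ x_{v_0}=1\}.
\end{align*}
It is convenient to write $\nad$ for the covolume of a lattice in $\oG$, and $\nsc$ for $|Z(K)|$ times the covolume of a lattice in $G$. A statement about $\nu$ applies to both.

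\begin{prop}[cf. {\cite[1.4, 2.9]{BP}, \cite[3.7]{Pr}}]\label{prop:volume}
Every lattice in $\oG$ lies in some lattice $\overline\Gamma_P$, and every lattice in $G$ lies in some $\Gamma_P$. Moreover,
\[
\nad(\overline\Gamma_P)=\frac{z\,|Z(k)|\,M}{|S_P|}\prod_v\rho(P_v),\qquad
\nsc(\Gamma_P)=\frac{|Z(k)|\,M}{|S_P^0|}\prod_v\rho(P_v).
\]
\end{prop}
\begin{proof}
By Margulis' theorem \cite[IX.1.11]{Ma}, a lattice in $\oG$ is arithmetic with respect to some $(k,\bG,v_0)$ as above. By \cite[1.2, 1.4]{BP} it lies in $\obG(k)$ and normalizes a family $P$. A lattice in $G$ maps to a lattice in $\oG$.

Let $\Lambda=\bG(k)\cap\prod_{v\neq v_0} P_v$. In our normalization, Prasad's formula states that $\Lambda$ has covolume $M\prod\rho(P_v)$ in $G$. This covolume is the sum of $1/|\Lambda_y|$ over the $\Lambda$-orbits of hyperspecial vertices $y$ of any one type. There are $z$ such types, and $\oG$ is transitive on all hyperspecial vertices. So the covolume of $\Lambda/Z(k)$ in $\oG$ is $z|Z(k)|$ times as large.

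The Hasse principle for $\bG$ and the connectedness of compact adjoint groups show that the image of $\obG(k)\to H^1(k,Z)$ consists of the classes trivial at infinity. Strong approximation then gives Rohlfs' exact sequence $1\to\Lambda/Z(k)\to\overline\Gamma_P\to S_P\to1$. An element of $\overline\Gamma_P$ lifts to $G$ exactly when its class lies in $S_P^0$. Hence $[\Gamma_P:\Lambda]=|Z(K)||S_P^0|/|Z(k)|$.
\end{proof}

An inner form of $\bG^*$ over $k_v$ defines a character of $A(k)$, given by the invariants of its Tits algebras. A family of local inner forms, almost all quasi-split, comes from a global one if and only if these characters have sum zero \cite[Proposition 2.6]{Ko}. The character $\varepsilon$ of the compact real form has order at most $2$, and it is nontrivial precisely on the classes of symplectic representations. We call $(k,E)$ \emph{obstructed} if $d\varepsilon\ne0$. Explicitly, this means that $d$ is odd and the type is one of
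\begin{equation}\label{eq:obstructed}
A_{n-1}\ (n\equiv2),\quad B_r\ (r\equiv1,2),\quad C_r,\quad D_r\ (r\equiv2,\ E=k),\quad E_7,
\end{equation}
with congruences taken modulo $4$.

\subsection{Discriminants and Class Numbers}
We use the following unconditional facts.
\begin{itemize}
\item[(N1)] A number field of degree at least $12$, $18$, $24$, $100$ has root discriminant greater than $7.4$, $9.3$, $10.6$, $16$, respectively. A totally real field has root discriminant greater than $7.9$ if its degree is at least $6$, and greater than $50$ if its degree is large \cite{Di,Od}.
\item[(N2)] The smallest discriminants of totally real fields are $49$, $81$, $148$ in degree $3$; they are $725$, $1125$, $1600$, $1957$, $2000$, $2048$, $2225$, $2304$, $2525$ in degree $4$; and the smallest is $14641$ in degree $5$. The fields of discriminant $1125$, $2000$, $2304$ have $h^+=2$. Those of discriminant $49$, $81$, $725$, $1600$, $1957$, $2048$, $2225$ have $h^+=1$ \cite{Vo,LM}.
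\item[(N3)] If $E$ is a CM field, then $f\equiv0$ or $(-1)^d\pmod4$ \cite{Mt}.
\item[(N4)] If $E$ is a CM field with regulator $R$ and $w$ roots of unity, then $h_ER/w\le2(2\pi)^{-2d}D_E\zeta_E(2)$ by the Brauer--Siegel inequality \cite[2.6]{PY}, and $R/w\geq0.09$ by \cite[Theorem B]{Fr}.
\end{itemize}
For totally real $k$ we write $D_k=5^{d-1}y$. If $d\geq2$, then (N1) and (N2) give
\begin{equation}\label{eq:y}
\begin{gathered}
y\geq1;\qquad y\ge1.6\text{ unless }D_k=5;\qquad y\ge3\text{ unless }D_k\in\{5,8,12,13,49\};\\
y\geq5.8\text{ if }d\geq4;\qquad y>5\cdot1.36^d\text{ if }d\geq5 .
\end{gathered}
\end{equation}
None of these five exceptional fields embeds in $\Q_2$. Put $\beta_j=5^{j-1/2}\gamma_j$ and $\beta=\prod_i\beta_{d_i}=5^gC$. The sequence $\beta_j$ increases, and it has the following lower bounds.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$j$&2&3&4&5&6&8&9&10&12\\ \hline
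$\beta_j>$&0.2832&0.4507&1.076&3.425&13.62&362.4&2307&16520&$1.15\cdot10^6$
\end{tabular}
\end{center}

\begin{lem}\label{lem:class}
Let $F$ be totally real or totally imaginary, of degree $N$. Then $h_F^+\le D_F$. If $F$ is real quadratic then $h_F^+\le D_F/2$, and if $N$ is large then $h_F^+\leq2^{-N}D_F$.
\end{lem}
\begin{proof}
Let $X$ be the Minkowski bound. If $N=2$, there are at most $X^2$ ideals of norm at most $X$, and the claims follow. In general there are at most $X^2\zeta(2)^N$ such ideals, so
\[
h_F^+\le\tfrac12(N!/N^N)^2(\pi^2/3)^ND_F .
\]
The coefficient of $D_F$ is less than $0.88$ for $N=3$. It decreases with $N$, and the ratio of consecutive values tends to a limit smaller than $0.45$.
\end{proof}

\section{Parahoric Subgroups and Their Normalizers}\label{sec:local}

A nonstandard parahoric increases both $\rho(P_v)$ and, possibly, $|S_P|$. In this section we show that the first effect is never smaller than the second. We fix a finite place $v$ with residue field $\F_q$. Let
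\[
W_v\subset H^1(k_v,Z)
\]
be the annihilator of the unramified classes of $H^1(k_v,A)$ under local Tate duality. The group of unramified classes has order $|A(k_v)|$, so $W_v$ has index $\tau_v$.

\begin{lem}\label{lem:W}
The stabilizer in $H^1(k_v,Z)$ of the type of a standard parahoric is $W_v$.
\end{lem}
\begin{proof}
Let $\widetilde T$ be a maximal torus in a Borel subgroup of $\bG^*$, and let $T$ be its adjoint image. Both are induced tori, so $H^1(k_v,Z)$ is the cokernel of $\widetilde T(k_v)\to T(k_v)$. The group $T(k_v)$ acts on the apartment by translations, with kernel its maximal compact subgroup $T_0$. Two special vertices of the apartment have the same type exactly when they differ by a translation coming from $\widetilde T(k_v)$. So the stabilizer is the image of $T_0$.

Write $T(k_v)=\prod F_i^\times$. A class $\alpha\in H^1(k_v,A)$ pairs with $T(k_v)$ through its image in $H^2(k_v,X^*(T))$, which is a tuple of characters of the Galois groups of the fields $F_i$. This map on $H^1(\cdot,A)$ is injective over every extension of $k_v$, because $X^*(\widetilde T)$ is a permutation module. Now $\alpha$ annihilates $T_0$ if and only if all these characters are unramified. By the injectivity, this holds if and only if $\alpha$ vanishes over the maximal unramified extension.
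\end{proof}

\begin{lem}\label{lem:local}
If $P$ is not standard, then $\rho(P)\geq\tau_v$. Equality occurs only for an anisotropic group of type $A_2$ with $q=2$.
\end{lem}
\begin{proof}
Suppose first that the group is $\SL_{n/\delta}(\mathcal D)$, with $\mathcal D$ a division algebra of index $\delta$. Then $\tau_v=n$. If $\delta=1$, then $\rho(P)\geq(q^n-1)/(q-1)>n$. If $\delta>1$, a maximal parahoric has
\begin{equation}\label{eq:inner}
\rho=\prod_{1\le i\le n,\ \delta\nmid i}(q^i-1)\ \geq\ q^{n-1}-1\ \geq\ n,
\end{equation}
with equality only for $(n,q)=(3,2)$.

In all other cases $\tau_v\le4$. Let $s$ be the rank over the maximal unramified extension. Prasad's Euler factor of $P$ is $\rho(P)$ times that of $P^*$, and it is at least $q^{s+1}/(q+1)$ by \cite[2.10(iv)]{Pr}. The Euler factor of $P^*$ is at most $\prod_{j\geq2}(1-2^{-j})^{-1}<1.74$. Thus $\rho(P)>6$, $3$, $1.5$ for $s\geq4$, $s=3$, $s=2$, respectively. This suffices for $s\geq3$, since $\tau_v\le2$ when $s=3$.

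If $s=2$ and $\tau_v>1$, then $\tau_v=2$ and the reductive quotient of $P^*$ has type $C_2$. That of $P$ has type $A_1\times A_1$ or smaller, so $[P]\le q^4-1$ and $\rho(P)\geq q^2-1\geq3$. If $s=1$, the group is a ramified $\mathrm{SU}_3$. Then $\tau_v=1$, $P$ is an Iwahori subgroup, and $\rho(P)=q+1$.
\end{proof}

Now let $(k,E)$ be obstructed. A local inner form is \emph{odd} if its character of $A(k)$ is nontrivial. We call a parahoric of an odd form \emph{optimal} if its reductive quotient is, up to isogeny, as in the following table. In each row the form has character $\varepsilon$.
\begin{center}\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcc}
\toprule
type & reductive quotient & $\tau_v$ & $\omega_v$\\ \midrule
$A_{n-1}$, $v$ ramified in $E$ & $\SO_n^-(q)$ &2&2\\
$A_{n-1}$, $v$ inert in $E$ & $\mathrm U_{n-1}(q)$ &2&1\\
$A_{n-1}$, $v$ split in $E$ & $\GL_{n/2}(q^2)/\GL_1(q)$ &$n$&2\\
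$B_r$ & $\SO^-_{2r}(q)$&2&2\\
$C_r$, $r$ even & $\Sp_r(q^2)$&2&2\\
$C_r$, $r$ odd & $\mathrm U_r(q)$&2&2\\
$D_r$ & $\SO_2^-(q)\times\SO^-_{2r-2}(q)$&4&2\\
$E_7$ & ${}^2E_6(q)\times\mathrm U_1(q)$&2&2\\ \bottomrule
\end{tabular}
\end{center}
Let $c_v$ be the number given by \eqref{eq:cA} or \eqref{eq:c}, with $q$ the order of the residue field.

\begin{prop}\label{prop:optimal}
An optimal parahoric has $\rho=c_v$. The stabilizer $W_v'$ of its type contains $W_v$ with index $\omega_v$. Every other parahoric $P$ of an odd form has $\rho(P)>(\tau_v/\omega_v)\,c_v$.
\end{prop}
\begin{proof}
Put $s_a(q)=\prod_{i=1}^a(q^{2i}-1)$, $u_a=\prod_{i=1}^a(q^i-(-1)^i)$ and $o_a=(q^a+1)s_{a-1}(q)$. A parahoric has index at least $3$ in any larger one. So, outside Case (3), it is enough to examine maximal parahorics. These are read off from the local indices in \cite[4.3]{Ti}. In Cases (1), (4) and (6) the optimal type is the unique type with least $\rho$, and therefore $W_v'=H^1(k_v,Z)$.

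\textbf{Case (1): $B_m$, or $A_{2m-1}$ with $v$ ramified.} Here $[P]=o_as_{m-a}(q)$ with $1\le a\le m$. So $\rho=(q^a-1)\binom ma_{q^2}$, with a Gaussian binomial coefficient. This equals $q^m-1$ for $a=m$, and it exceeds $q^{2m-2}$ for $a<m$.

\textbf{Case (2): $A_{n-1}$ with $v$ inert.} Here $\rho=u_n/(u_au_{n-a})$ with $a$ odd. It equals $c_v$ for $a=1,n-1$, and it increases with $a$ for $a\le n/2$. The ratio of its values at $a=3$ and $a=1$ is
\[
\frac{(q^{n-1}+1)(q^{n-2}-1)}{(q^3+1)(q^2-1)}>2 .
\]
A similitude exchanges the two optimal types exactly when its multiplier has odd valuation. The same rule holds for the two hyperspecial types of the quasi-split form. Hence $W_v'=W_v$.

\textbf{Case (3): $A_{n-1}$ with $v$ split.} The odd forms are those with $\delta$ even, and \eqref{eq:inner} equals $c_v$ for $\delta=2$. A nonmaximal parahoric with $\delta=2$ has an additional factor at least $(q^n-1)/(q^2-1)$. For $\delta>2$ there is an additional factor at least $q^{n-2}-1$. Both factors exceed $n/2$. In $k_v^\times/k_v^{\times n}$, the groups $W_v$ and $W_v'$ consist of the classes whose valuation is divisible by $n$ and by $n/2$, respectively.

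\textbf{Case (4): $C_r$.} Here $[P]=s_a(q^2)u_{r-2a}$ with $0\le a\le r/2$. The ratio of consecutive values strictly increases with $a$, so the maximum is attained only at an endpoint. For $j\geq1$,
\[
u_{2j}/u_{2j-2}<q^{4j}-1<u_{2j+1}/u_{2j-1}.
\]
So the maximum is at $a=r/2$ for even $r$, and at $a=0$ for odd $r$.

\textbf{Case (5): $D_r$, with $r\geq6$.} For the nonsplit quadratic form of trivial discriminant, $[P]=o_ao_{r-a}$ with $0<a<r$. Thus
\[
\rho=\binom ra_{q^2}\frac{(q^a-1)(q^{r-a}-1)}{q^r+1}.
\]
This equals $c_v$ for $a=1,r-1$. For the other $a$, the binomial coefficient more than doubles and the second factor does not decrease. The group $W_v'$ consists of the classes of similitudes whose multiplier has even valuation. It contains the group $W_v$ of unit classes with index $2$.

The two other odd forms are quaternionic. For them $[P]\le s_a(q^2)u_{r-2a}$ for some $a$, and so $[P]\le s_{r/2}(q^2)$ by Case (4). Since $c_v<q^{2r-2}-1$,
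\[
\rho\geq\frac{(q^2-1)(q^{2r-6}-1)(q^{2r-2}-1)}{q^r+1}>2c_v .
\]

\textbf{Case (6): $E_7$.} The five maximal parahorics have absolute semisimple types $E_6$, $A_7$, $D_4A_1^2$, $A_3^2A_1$ and $A_2^3$. As polynomials in $q$, the numbers $[P]$ have degrees $43$, $35$, $21$, $20$ and $16$. The first exceeds $q^{43}/2$, and the others are at most $(3/2)^7q^{35}$.
\end{proof}

\section{Construction of Lattices}\label{sec:construction}

A \emph{datum} consists of an admissible pair $(k,E)$, a place $v_0$ of $k$ with $k_{v_0}\cong K$ that splits completely in $E$, and, if the pair is obstructed, a finite place $v_1\ne v_0$. We put $c=c_{v_1}$ and $\omega=\omega_{v_1}$ in the obstructed case, and $c=\omega=1$ otherwise. Always $c\geq\omega$.

Let $S\subset H^1(k,Z)$ consist of the classes that are trivial at infinity, lie in $W'_{v_1}$ at $v_1$, and lie in $W_v$ at every finite $v\ne v_0,v_1$. Define $S^0\subset S^1\subset S$ by the further conditions $x_{v_0}=1$ and $x_{v_0}\in W_{v_0}$, respectively.

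Choose the compact form at each infinite place, the form with an optimal parahoric at $v_1$, and the quasi-split form elsewhere. The characters of these forms have sum zero, so they come from a $k$-group $\bG$. Take $P_{v_1}$ optimal and all other $P_v$ standard. By Lemma \ref{lem:W} and Propositions \ref{prop:volume} and \ref{prop:optimal}, we obtain lattices with
\begin{equation}\label{eq:nu}
\nad=\frac{z\,|Z(k)|\,cM}{|S|},\qquad\nsc=\frac{|Z(k)|\,cM}{|S^0|}.
\end{equation}
We call them the \emph{lattices of the datum}.

Let $U\subset H^1(k,A)$ be the group of classes unramified at all finite places. Let $U^1\subset U$ consist of the classes annihilating $W'_{v_1}$, with $U^1=U$ in the unobstructed case. Let $U^0\subset U^1$ consist of the classes trivial at $v_0$.

\begin{prop}\label{prop:dual}
The lattices of a datum satisfy
\[
\nad=\frac{\tau\, cM}{\omega|U^0|},\qquad \nsc=\frac{\tau\, cM}{\omega|U^1|}\,[S^1:S^0],\qquad |S^1|=\frac{\omega|Z(k)||U^1|}{\tau}.
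\]
\end{prop}
\begin{proof}
Let a Selmer group in $H^1(k,Z)$ be defined by local subgroups $\mathcal L_v$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} states that its order, divided by the order of the dual Selmer group, is
\[
\frac{|Z(k)|}{|A(k)|}\prod_v\frac{|\mathcal L_v|}{|Z(k_v)|}.
\]
The center of a compact form is real, so the trivial condition at each real place contributes $1/z$. The local Euler characteristic formula gives $|W_v|/|Z(k_v)|=|z|_v^{-1}$, and the product of these numbers over the finite places is $z^d$. The two contributions cancel. Passing from $W_{v_1}$ to $W'_{v_1}$ contributes $\omega$, and dropping the condition at $v_0$ contributes $\tau_{v_0}=z$. The dual Selmer groups of $S^1$ and $S$ are $U^1$ and $U^0$. This computes $|S^1|$ and $|S|$, and we substitute in \eqref{eq:nu}.
\end{proof}

\begin{lem}\label{lem:U}
In the CM types $|U|\le\tau h_E$, and $|U|\le h_E$ if $E/k$ ramifies at a finite place. In types $B_r$, $C_r$ and $E_7$ we have $|U|\le h_k^+$. In type $D_r$ with $r$ even, $|U|\le(h_k^+)^2$ if $E=k$, and $|U|\le h_E^+$ otherwise.
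\end{lem}
\begin{proof}
In the CM types, restriction maps $U$ to the group of unramified characters of $E$. The kernel lies in $H^1(E/k,A)=A/2A$, which has order $\tau$. A nonzero class of this group is ramified wherever $E/k$ is. In the other types listed, $A$ is $\Z/2$, or $(\Z/2)^2$ with trivial action, or a direct summand of $\operatorname{Ind}_{E/k}\Z/2$. The bounds follow from class field theory and Shapiro's lemma.
\end{proof}

Put $e=0$ if $z=1$, $e=1$ if $z=2$, $e=3$ in type $D_4$, and $e=2$ otherwise.

\begin{cor}\label{cor:bounds}
The lattices of a datum satisfy
\begin{equation}\label{eq:bounds}
D_k^{\,g-e}f^{\sigma-1}C^d<\frac{\tau M}{|U|}\le\frac{\tau\, cM}{\omega|U|}\le\nu\le|Z(k)|\,cM .
\end{equation}
For a fixed type and any $X$, only finitely many admissible pairs have $\tau M/|U|\le X$.
\end{cor}
\begin{proof}
Lemmas \ref{lem:class} and \ref{lem:U} give $|U|/\tau\le D_k^ef$. Now \eqref{eq:bounds} follows from \eqref{eq:mass}, \eqref{eq:nu} and Proposition \ref{prop:dual}. For large $d$ we have $|U|/\tau\le2^{-ed}D_k^ef$ and $D_k>50^d$. Then
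\[
\tau M/|U|>(\beta\cdot10^g\cdot25^{-e})^d>2^d,
\]
because $\beta\geq\beta_2\beta_3>1/8$ and $10^g25^{-e}\geq16$. So $X$ bounds $d$, and then \eqref{eq:bounds} bounds $D_k$ and $f$. Hermite's theorem completes the proof.
\end{proof}

\begin{exm}[CM types]\label{exm:CM}
Here $H^1(E,Z)=E^\times/E^{\times z}$. For $x\in E^\times$, the corestriction $\cores(x)\in H^1(k,Z)$ is trivial at infinity, and it restricts to $x/\bar x$ over $E$. If $x$ is a unit at the places above $v$, then $\cores(x)\in W_v$ by the projection formula. So $S^1$ contains the corestrictions of the roots of unity, and
\begin{equation}\label{eq:iota}
[S^1:S^0]\geq\iota_z(E).
\end{equation}

Suppose now that $h_E=1$, and that $z$ is odd or $E/k$ ramifies at a finite place. Then $U=0$. The image of $\mu(E)^2$ in $E^\times/E^{\times z}$ has order $|Z(k)|/\tau$. If $\omega=1$, these corestrictions therefore exhaust $S^1$, and
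\[
\nad=\tau\, cM,\qquad\nsc=\iota_z(E)\,\nad .
\]

If $\omega=2$ and $k=\Q$, then $z=n\equiv2\pmod4$, and $v_1$ is a prime $q=\pi\bar\pi$. The class $\cores(\pi^{n/2})$ lies in $S^1$. It restricts to $q^{n/2}$ modulo $n$-th powers, so it has order $2$. As $|Z(k)|/\tau$ is odd, it generates $S^1$ together with the classes above. It is trivial at $p$ exactly when $q$ is a square in $\Q_p$. Hence $\nad=cM$ and $\nsc=\iota_n(E)\epsilon_q'cM$.

In particular, for each field $E$ in row $n$ of Theorem \ref{thm:A} that embeds in $\Q_p$, the least values of $\nad$ and $\nsc$ are $m_n(E)$ and $\iota_n(E)m'_n(E)$.
\end{exm}

\begin{exm}[Other types over $\Q$]\label{exm:Q}
Let $k=E=\Q$. Then $U=0$ and $\tau=|Z(\Q)|=|Z(\Q_p)|=z$. In the unobstructed case $\nad=\nsc=zM$. In the obstructed case, with $v_1=q$, the group $S^1$ has order $2$. Its generator has components in $\{1,q\}\subset\Q^\times/\Q^{\times2}$. So $\nad=z\,c(q)M/2$, and $\nsc$ is $\nad$ or $2\nad$ according as $q$ is a square in $\Q_p$ or not.

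The function $c(q)/(q^2-1)$ is nondecreasing. Hence $c(3)>2c(2)$, and $c(q)>2c(3)$ for $q\geq5$. The best choice is therefore $q=2$ for odd $p$, and $q=3$ for $p=2$. This gives the last three lines of Theorem \ref{thm:other}(1).
\end{exm}

\begin{exm}[Types $C_2$ and $C_3$ over $\Q(\sqrt5)$]\label{exm:5}
The field $\Q(\sqrt5)$ embeds in $\Q_p$ exactly when $p\equiv\pm1\pmod5$. The pair is unobstructed and $U=0$, so $\nad=\nsc=2M$. By the table below, $M=1/28800$ in type $C_2$ and $M=67/72576000$ in type $C_3$.
\end{exm}

We need the following values, computed from generalized Bernoulli numbers. For even $j$, the number $a_j$ depends only on $k$.
\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ccccccc}
$E$&$a_2$&$a_3$&$a_4$&$a_5$&$a_6$&$a_7$&$a_8$\\ \hline
$\Q(\sqrt{-3})$&$1/24$&$1/9$&$1/240$&$1/3$&$1/504$&$7/3$&$1/480$\\
$\Q(\sqrt{-1})$&$1/24$&$1/4$&$1/240$&$5/4$&$1/504$&$61/4$&$1/480$\\
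$\Q(\sqrt{-7})$&$1/24$&$8/7$&$1/240$&$16$&$1/504$&$584$&$1/480$\\
$\Q(\sqrt{-2})$&$1/24$&$3/2$&$1/240$&$57/2$&$1/504$&$2763/2$&$1/480$\\
$\Q(\sqrt{-11})$&$1/24$&$3$\\
$\Q(\xi_5)$&$1/120$&$1/5$&$1/240$&$293/25$&$67/2520$&$21169/5$&$361/480$\\
$\Q(\xi_8)$&$1/48$&$3/8$&$11/480$&&$361/1008$\\
$\Q(\xi_{12})$&$1/24$&$1/36$&$23/240$\\
$\Q(\xi_7)$&$1/168$&$8/7$&$79/1680$
\end{tabular}
\end{center}

\section{Proofs of the Main Theorems}\label{sec:proof}

\subsection{The General Formula}

\begin{prop}\label{prop:reduce}
For every family $P$ there is a datum with the same $(k,E,v_0)$ whose lattices have covolumes at most those of $\overline\Gamma_P$ and $\Gamma_P$. Both inequalities are strict unless $P$ is itself the family of a datum, or $\bG$ has type $A_2$ and is anisotropic at a place with residue field $\F_2$.
\end{prop}
\begin{proof}
If the pair is obstructed, then $\bG$ is odd at some finite place, necessarily different from $v_0$. Take this place as $v_1$. Let $\Sigma$ be the set of places $v\neq v_0,v_1$ where $P_v$ is not standard, together with $v_1$ if $P_{v_1}$ is not optimal. Put $i_v=\tau_v$ for $v\ne v_1$, and $i_{v_1}=\tau_{v_1}/\omega$.

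Outside $\Sigma$, the local conditions defining $S_P$ and $S$ agree. At $v\in\Sigma$, the condition defining $S$ has index $i_v$ in $H^1(k_v,Z)$. Therefore
\[
|S_P|\le|S|\prod_{v\in\Sigma}i_v,\qquad|S_P^0|\le|S^0|\prod_{v\in\Sigma}i_v .
\]
On the other hand, Lemma \ref{lem:local} and Proposition \ref{prop:optimal} give $\prod_v\rho(P_v)\geq c\prod_{v\in\Sigma}i_v$. This inequality is strict outside the two stated cases. Now compare Proposition \ref{prop:volume} with \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Propositions \ref{prop:volume} and \ref{prop:reduce} with \eqref{eq:nu}. The finiteness follows from Corollary \ref{cor:bounds}, since $c_v$ tends to infinity with the order of the residue field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vary}]
(1) Given $X$, consider the finitely many fields $E$ with $\tau M/|U|\le X$. Let $N$ be the compositum of their Galois closures. Complex conjugation is central in $\operatorname{Gal}(N/\Q)$. If it is the Frobenius element of $p$, then none of these fields embeds in $\Q_p$. For such $p$ every datum has $\nu>X$.

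Now fix $d_0$, and choose a prime $t\equiv1$ modulo $2\cdot(2d_0)!$. The field $E_1=\Q(\xi_t)$ gives an unobstructed pair. Let $X$ be $z$ times its mass. Define $N$ as before, using only fields of degree at most $2d_0$. The field $N\cap E_1$ is cyclic of degree dividing $(2d_0)!$, so it is real. By Chebotarev's theorem, a positive density of primes split completely in $E_1$ and have complex conjugation as Frobenius element in $N$. For these primes, $E_1$ gives $\nu\le X$, while every datum with $d\le d_0$ gives $\nu>X$.

(2) Every datum has $d\geq d_1:=[K:\Q_p]$, and equality can be achieved by weak approximation and Krasner's lemma. Let $D_1$ be the least value of $D_E$ in this degree. Taking for $v_1$ a fixed inert place when necessary, \eqref{eq:bounds} gives a datum with $\nu\le\exp(O(n))\,C^{d_1}D_1^{n^2/4}$. Since $\sigma\geq(n^2-n-2)/4$, every datum has $\nu>C^dD_E^{(n^2-n-6)/4}$. Finally, $\log C\sim\frac12n^2\log n$. So for large $n$ a minimal datum has $d=d_1$ and $D_E=D_1$.
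\end{proof}

\subsection{Groups of Type \texorpdfstring{$A$}{A}}
For the rest of this section $K=\Q_p$. An admissible pair then occurs in a datum only if $E$ embeds in $\Q_p$, and in the CM types the converse holds too.

\begin{lem}\label{lem:ratio}
Let $E_0$ be an imaginary quadratic field and $E$ a CM field. Put $\theta_j=a_j(E)/a_j(E_0)$.
\begin{enumerate}
\item If $d=1$, then $\theta_j=1$ for even $j$, and $\theta_j>(D_E/D_{E_0})^{j-1/2}/1.08$ for odd $j\geq5$.
\item If $d\geq2$, then $\theta_4\geq1$, $\theta_6>13$, and $\theta_j>300$ for even $j\geq8$. If moreover $k\ne\Q(\sqrt5)$, then $\theta_4>5$ and $\theta_6>177$.
\item If $d\geq2$ and $D_kf=4^{d-1}xD_{E_0}$ with $x\geq1$, then $\theta_j>x^{9/2}$ for odd $j\geq5$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{eq:aj}. Part (1) follows from $\zeta(5)^2<1.08$. For even $j$ we have $\theta_j\geq y^{j-1/2}\beta_j^{d-1}/\zeta(j)$. Together with \eqref{eq:y}, and the exact value $\theta_4=1$ for $\Q(\sqrt5)$, this gives (2). For odd $j\geq5$,
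\[
\theta_j\geq x^{j-1/2}\bigl(4^{j-1/2}\gamma_j\,\zeta(j)^{-3}\bigr)^{d-1}.
\]
The bracket increases with $j$ and exceeds $1.1$ at $j=5$.
\end{proof}

Let $\cE$ be the following set of nineteen fields, all of class number one:
\begin{gather*}
\Q(\sqrt{-m})\ \ (m=1,2,3,7),\qquad\Q(\xi_m)\ \ (m=5,7,8,9,12,15,20,24),\\
\Q(\sqrt{-3},\sqrt m)\ \ (m=2,5,-2,-7,-11),\qquad\Q(\sqrt{-1},\sqrt m)\ \ (m=5,-7).
\end{gather*}
Proposition \ref{prop:small} shows that every CM field outside $\cE$ has $M_3(E)>h_E/16$. The idea of the next proof is to carry this one inequality from $n=3$ to all $n$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $M_n^*=M_n(\Q(\sqrt{-2}))$, so that $M_3^*=1/16$. Put $T_n=1$, $2$ or $3^n/4$ according as $n$ is odd, $n\equiv0$ or $n\equiv2\pmod4$.

\textbf{Step (1): the minimum of $\nu$ is at most $T_nM_n^*$.} For $D_E=3,4,7,8$ we have $|Z(\Q)|\le6,4,2,2$, and $|Z(\Q)|\le3,1,1,1$ when $n$ is odd. By the table and Lemma \ref{lem:ratio}(1), the ratios $M_n(E)/M_n^*$ are at most $\frac2{27},\frac16,\frac{16}{21},1$. The third ratio is below $\frac12$ for $n\geq5$. In the obstructed case take $v_1=3,2,3,2$, respectively. The upper bound in \eqref{eq:bounds} is then at most $T_nM_n^*$ for each of the four fields. By hypothesis, one of them embeds in $\Q_p$. We note for Step (3) that the same bound is at most $\frac12 3^nM_n(E)$ in the obstructed case.

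\textbf{Step (2): fields outside $\cE$ have $\nu>T_nM_n^*$.} Put $R_n=M_n(E)/(h_EM_n^*)$, so that $R_3>1$. By \eqref{eq:bounds} and Lemma \ref{lem:U}, $\nu\geq(c/\omega)R_nM_n^*$. There is an additional factor $2$ if $n$ is even and $E/k$ ramifies at a finite place. We apply Lemma \ref{lem:ratio} with $E_0=\Q(\sqrt{-2})$.

Let $d=1$, so that $D_E\geq11$. Then $R_n$ is nondecreasing, which settles $n\not\equiv2\pmod 4$. For $n\equiv2\pmod4$, \eqref{eq:cA} gives $2c/\omega\geq26$ if $D_E$ is odd, and $2c/\omega\geq7$ in any case. If $D_E=11$, then $R_3=2$ and $R_6>7.6$. If $D_E\geq15$, then $R_6>15$. If $D_E$ is even, then $D_E\geq20$ and $R_6>57$. In each case $(2c/\omega)R_6>183>T_6$. For $n\geq6$ we have $R_{n+4}/R_n>(11/8)^{15}/1.08^2>81$, which settles the larger $n$.

Let $d\geq2$. We claim that $x\geq1$ in Lemma \ref{lem:ratio}(3), that is, $D_kf\geq2\cdot4^d$. For $d=2$ this follows from the last assertion of Proposition \ref{prop:small}. For $d=3$ it follows from $D_k\geq49$ and $f\geq3$, and for $d\geq4$ from \eqref{eq:y}. So $R_n$ is nondecreasing. If $k\ne\Q(\sqrt5)$, then $R_4>5$ and $R_6>885$. If $k=\Q(\sqrt5)$, then $f\geq30$ by Proposition \ref{prop:small}. In that case $E/k$ ramifies, $x>4$, and $R_6>512\cdot13$. Finally, $R_{n+4}>300R_n$ for $n\geq6$. These inequalities cover all $n$.

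\textbf{Step (3): fields of $\cE$ that are not in row $n$ are not minimal.} For $E=\Q(\xi_5)$, the table gives $M_8(E)>160M_8^*$. For odd $j\geq9$, \eqref{eq:aj} gives $\theta_j\geq(25/8)^{j-1/2}\gamma_j\zeta(j)^{-3}>1$. With Lemma \ref{lem:ratio}(2), this gives $\nu>T_nM_n^*$ for all $n\geq8$.

Every other $E\in\cE$ with $d\geq2$ has an imaginary quadratic subfield. Let $E_0$ be the one of least discriminant. Then $E_0\in\cE$, and $E_0$ embeds in $\Q_p$ if $E$ does. Also $\iota_n(E)\geq\iota_n(E_0)$. Put $Q_n=M_n(E)/M_n(E_0)$. By Proposition \ref{prop:dual}, Example \ref{exm:CM} and Step (1), the field $E_0$ gives a smaller $\nu$ than $E$ in each of these situations:
\begin{itemize}
\item $n$ is odd and $Q_n>1$;
\item $4\mid n$, and either $Q_n>2$, or $Q_n>1$ and $E/k$ ramifies at a finite place;
\item $n\equiv2\pmod4$ and $Q_n>3^n/2$.
\end{itemize}

The values of $D_k$ and $f$ are listed in Appendix \ref{app}. The bound $M_3(E)>D_k^4f^{5/2}/4897^d$ gives $Q_3>1$, except for $\Q(\xi_m)$ with $m=7,8,12,15$. For the first three of these, the table gives $Q_4=\frac{79}{49},\frac{33}8,\frac{23}4$. For $m=15$ the bound gives $M_3>1/360$ and $Q_3>1/2$. When $n=3$, this last field is beaten by its subfield $\Q(\xi_5)$, which has $\nu=1/600$. This settles $n=3$.

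For all these fields $x\geq1$, so $Q_n$ is nondecreasing for $n\geq3$. If $k=\Q(\sqrt5)$ or $E=\Q(\xi_7)$, then $E/k$ ramifies, $Q_4>1$ and $x>3$. Hence $Q_6>3^{9/2}\cdot13$. For the other fields $Q_4>2.5$ and $Q_6>2.5\cdot177$. In both cases $Q_6>3^6/2$, and $Q_{n+4}>300Q_n$ for $n\geq6$. This settles all $n\geq4$.

\textbf{Step (4): each row is ordered by $m_n$.} Steps (1)--(3) and Example \ref{exm:CM} prove the formula for $\SL_n$, and they reduce the formula for $\PGL_n$ to this claim. Let $n=2m\equiv2\pmod4$. By \eqref{eq:cA}, the minimum of $\epsilon_qc_q$ for $D_E=3,4,7,8$ is
\[
3^m-1,\qquad2^m-1,\qquad7^m-1,\qquad2^m-1 .
\]
The one exception is $n=6$, $D_E=7$, $p\neq2$, where the split prime $2$ gives $217$. The table now gives the claim for $n\le7$. Lemma \ref{lem:ratio}(1) gives it for all larger $n\not\equiv2\pmod4$. For $n\equiv2\pmod 4$, the same lemma shows that $D_E=3$ and $D_E=4$ stay in first and second position. It remains to compare $D_E=7$ and $D_E=8$. From \eqref{eq:aj} we find, to two significant digits:
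\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
$n$&10&14&18&22\\ \hline
$M_n^*/M_n(\Q(\sqrt{-7}))$&17&370&$2.3\cdot10^4$&$4.2\cdot10^6$\\
$(7^m-1)/(2^m-1)$&540&6500&$7.9\cdot10^4$&$9.7\cdot10^5$
\end{tabular}
\end{center}
Each further increase of $n$ by $4$ multiplies the first quantity by more than $400$, and the second by less than $13$.
\end{proof}

The exception in Step (4) does occur. For example, the densest lattices in $\PGL_6(\Q_{23})$ come from a quaternion division algebra over $\Q(\sqrt{-7})$.

\begin{proof}[Proof of Corollary \ref{cor:23}]
The only field of Theorem \ref{thm:A} that embeds in $\Q_2$ is $\Q(\sqrt{-7})$, and the only one that embeds in $\Q_3$ is $\Q(\sqrt{-2})$. Both have $\iota_n=1$. The formulas follow, because $7$ is not a square in $\Q_2$ and $2$ is not a square in $\Q_3$.

In neither case is $2$ a split prime different from $p$. So by Proposition \ref{prop:reduce}, a minimal lattice in $\PGL_n(\Q_p)$ is a lattice of a datum. In the obstructed case, Step (4) shows that $v_1$ is the ramified prime $q$. The Hasse principle for adjoint groups then determines $\bG$ up to isomorphism.

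At each place the allowed types of $P_v$ form one orbit under $H^1(\Q_v,Z)$, with one exception. If $n$ is odd and $v=q$, there are two special types, and the local Dynkin diagram has no symmetry \cite[4.2]{Ti}. Since $U=0$, the formula in the proof of Proposition \ref{prop:dual} shows that the classes trivial at infinity surject onto $\bigoplus_{v\neq p}H^1(\Q_v,Z)/W_v$. By strong approximation, the families $P$ therefore form one $\obG(\Q)$-orbit if $n$ is even, and two if $n$ is odd.

Suppose an automorphism of $\PGL_n(\Q_p)$ carried one of these two lattices to the other. It is algebraic, and it maps a Zariski dense subgroup of $\obG(\Q)$ into $\obG(\Q)$, so it is defined over $\Q$. Each lattice fixes a unique vertex of the building at $q$. The automorphism would thus exchange the two special types, which is impossible.
\end{proof}

\subsection{Groups of the Other Types}

\begin{proof}[Proof of Theorem \ref{thm:other}]
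Let $\nu_0$ be the least value of $\nu$ given by Example \ref{exm:Q}, or, in the CM types, by those of the four quadratic fields that embed in $\Q_p$. Outside type $A$ we have $\prod_i\zeta(d_i)<2$. So \eqref{eq:mass} and \eqref{eq:bounds} give $\nu_0<2tC$, where
\[
t=zc\ \text{ in part (1)},\qquad t=2\cdot8^{r-1/2}\ \text{ for $D_r$ with $r$ odd},\qquad t=8^{13}\ \text{ for }E_6 .
\]
Here $c$ is $1$, $c(2)$ or $c(3)$, as in Example \ref{exm:Q}. Put $B=\beta/5^e$. By \eqref{eq:bounds}, a datum with $\nu\le\nu_0$ satisfies
\begin{equation}\label{eq:test}
y^{g-e}f^{\sigma-1}B^{d-1}<2t .
\end{equation}
We write $M_k$ for the mass of the pair $(k,k)$. Cases (1)--(4) treat $d\geq2$, and Case (5) treats $d=1$.

\textbf{Case (1): types other than $C_2$, $B_3$, $C_3$, $D_4$.} The table of the $\beta_j$ gives the following bounds. For the types \eqref{eq:obstructed} we assume at first that $p$ is odd.
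\begin{center}\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
type&$B>$&$2t\le$\\ \midrule
$G_2,F_4,E_8$&$3.8$&$2$\\
$E_7$&$10^{19}$&$2^{29}$\\
$B_4$&$300$&$4$\\
$B_r,C_r$, $r\geq5$&$4\cdot10^6\,\beta_{12}\beta_{14}\cdots\beta_{2r}$&$4\cdot2^{r(r+1)/2}$\\
$D_r$, $r\geq6$ even&$10^{4r-17}$&$2\cdot4^r$\\
$D_r$, $r\geq5$ odd&$200\cdot10^{4r-20}$&$4\cdot8^{r-1/2}$\\
$E_6$&$5\cdot10^{11}$&$2\cdot8^{13}$\\
$C_4$&$300$&$756$\\ \bottomrule
\end{tabular}
\end{center}
In the first five rows $B>2t$, since $\beta_{2r}>2^r$ for $r\geq6$. This contradicts \eqref{eq:test}. In the two CM rows, either $y\geq1.6$, or $k=\Q(\sqrt5)$ and $f\geq5$. So $y^{g-e}f^{\sigma-1}>279$, and again \eqref{eq:test} fails. In type $C_4$, \eqref{eq:test} forces $k=\Q(\sqrt5)$. Then $\nu=2M_k=2\cdot\frac{24187}{25}M_\Q$, while $\nu_0\le2\cdot189M_\Q$.

Now let $p=2$ and let the type be one of \eqref{eq:obstructed}. Then $y\geq3$ by \eqref{eq:y}, and $c(3)<3^{g-e}$. So \eqref{eq:test} gives $B^{d-1}<2z\le8$, contrary to the table.

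\textbf{Case (2): $B_3$ and $C_3$.} Here \eqref{eq:test} gives $y^{19/2}\,0.83^{d-1}<2t$. We have $2t\le140$ for odd $p$, and $2t\le2080$ for $p=2$. By \eqref{eq:y}, $p$ is odd and $k$ is $\Q(\sqrt5)$ or $\Q(\sqrt2)$. For these fields $\nu=2M_k$, and $M_k/M_\Q$ equals $\frac{67}{25}$ or $\frac{3971}8$. In type $B_3$ we have $\nu_0=2M_\Q$, so neither field is minimal. In type $C_3$ we have $35M_\Q\le\nu_0\le70M_\Q$, so $\Q(\sqrt5)$ improves on $\nu_0$ and $\Q(\sqrt2)$ does not.

\textbf{Case (3): $D_4$.} Here $B>1/28$, so $y^{11}f^{5/2}<8\cdot28^{d-1}$. Since $1.36^{11}>28$, \eqref{eq:y} leaves only $D_k=5$ with $f\le8$, and $D_k\in\{8,49\}$ with $f=1$. In these cases $\rd(E)<4$. A totally real field of degree at least $4$ has larger root discriminant, so $E=k$. Then $U=0$, and
\[
\nu=4M_k>4\beta^{d-1}C>8C>\nu_0 .
\]

\textbf{Case (4): $C_2$.} Here $C>1/10255$ and $M_\Q=1/5760$. So $\nu_0\le1/360$, and $\nu_0\le1/960$ for odd $p$. If $\nu\le\nu_0$, then \eqref{eq:bounds} gives $\rd(k)<10255^{1/4}<10.1$. The narrow Hilbert class field of $k$ has the same root discriminant, so $dh_k^+<24$ by (N1). As $|U|$ is a power of $2$, we get $|U|\le8$. Using \eqref{eq:bounds} again, $D_k^5<10255^d/90$. By (N1) and (N2), $D_k\in\{5,8,12,13,49,81\}$.

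For the two cubic fields, $U=0$ and the pair is obstructed, so $\nu\geq c_{v_1}M_k>c_{v_1}D_k^5/10255^3$. This exceeds $1/360$; for $D_k=49$ we use that every residue field has at least $7$ elements, so that $c_{v_1}\geq48$. For the four quadratic fields $p$ is odd. If $D_k=12$ or $13$, then $h_k^+\le2$ and $\nu\geq M_k>1/960$. If $D_k=8$, then $\nu=2M_k=11/11520$. But then $2$ is a square in $\Q_p$, so $\nu_0=1/1920$ is smaller. If $D_k=5$, then $\nu=1/14400<\nu_0$.

\textbf{Case (5): $k=\Q$.} Suppose first that the type is $D_r$ with $r$ even, and $E\ne\Q$. For $r=4$, \eqref{eq:test} gives $f^{5/2}<8$, which is impossible. For $r\geq6$ the field $E$ is real quadratic. Then $\tau=2$ and $|U|\le f/2$, so $\nu>4f^{r-3/2}C$. Thus $\nu\le\nu_0$ would give
\[
f^{r-3/2}<2c<2q^{2r-1}/(q+1),
\]
where either $q=2$ and $f\geq5$, or $p=2$, $q=3$ and $f\geq17$. Both are false for $r\geq6$. With Examples \ref{exm:Q} and \ref{exm:5}, this proves part (1).

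In the CM types, every odd degree is at least $5$. By Lemma \ref{lem:ratio}(1), the ratios of consecutive masses along $D_E=3,4,7,8$ exceed $3$, $2$ and $1$. The numbers $\iota_z(E)$ are at most $3,2,1,1$. So by Example \ref{exm:CM}, both $\nad$ and $\nsc$ increase along this list, and $\nu_0\le\tau M^*$, where $M^*$ is the mass for $D_E=8$. If $D_E\geq11$, then
\[
\nu\geq\frac{\tau M}{h_E}>\tau M^*\,\frac{(D_E/8)^{9/2}}{1.08\,h_E}>\tau M^* ,
\]
because $h_E=1$ for $D_E=11$ and $h_E\le D_E$ for $D_E\geq15$. This proves part (2).
\end{proof}

\appendix
\section{CM Fields of Small Mass}\label{app}

\begin{prop}[cf. {\cite[\S\S7--8]{PY}}]\label{prop:small}
If $E$ is a CM field with $M_3(E)\le h_E/16$, then $E\in\cE$. Every quartic CM field with $D_k^4f^{5/2}<3\cdot10^6$ belongs to $\cE$.
\end{prop}
\begin{proof}
Write $h=h_E$ and $\kappa=16\pi^5=4896.31\ldots$. By \eqref{eq:aj},
\[
M_3(E)=D_E^2f^{1/2}\kappa^{-d}\zeta_k(2)L(3,\chi).
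\]
Comparing Euler factors gives $L(3,\chi)/L(2,\chi)\geq(\zeta(3)/\zeta(2))^d$. Since $4\pi^3\zeta(2)/\zeta(3)<170$, fact (N4) yields
\begin{equation}\label{eq:BS}
\frac{M_3(E)}h>\frac R{2w}\cdot\frac{D_E}{170^d}.
\end{equation}
If $d=1$ and $D_E\geq15$, then $R/w=1/2$, and keeping the factor $f^{1/2}=D_E^{1/2}$ gives $M_3/h>D_E^{3/2}/680>1/16$. For $D_E=11$ we have $M_3/h=1/8$. So we may assume $d\geq2$.

By \eqref{eq:BS} and $R/w\geq0.09$, we have $\rd(E)<14.2$. The Hilbert class field of $E$ has degree $2dh$ and the same root discriminant. So (N1) gives $2dh<100$ and $h\le24$. The hypothesis also gives
\begin{equation}\label{eq:small}
\rd(E)^{4d}\le D_k^4f^{5/2}<\kappa^dh/16 .
\end{equation}
As $\kappa^{1/4}<8.366$, we obtain $\rd(E)<8.81$, and so $dh\le8$ by (N1). If $h\geq2$, then $d\le4$, and \eqref{eq:small} gives $\rd(E)<8.366\,(2d)^{-1/(4d)}<7.4$. By (N1) this forces $d=h=2$. If $h=1$ and $6\le d\le8$, then $\rd(k)\le\rd(E)<7.7$, contrary to (N1). If $h=1$ and $d=5$, then $D_k\geq14641$ and $f\geq3$, contrary to \eqref{eq:small}.

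It remains to list the fields with $D_k^4f^{5/2}$ less than $3\cdot10^6$, $7.34\cdot10^9$ and $3.6\cdot10^{13}$, for $d=2,3,4$ respectively. Facts (N2) and (N3) give the first three columns of the following table.
\begin{center}\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clcl}
\toprule
$d$&$D_k$&$f\le$&CM extensions, with $f$\\ \midrule
2&5&29&$\Q(\xi_5)$, $5$;\quad $k(\sqrt{-3})$, $9$;\quad $k(\sqrt{-1})$, $16$\\
2&8&13&$\Q(\xi_8)$, $4$;\quad $k(\sqrt{-3})$, $9$\\
2&12&5&$\Q(\xi_{12})$, $1$\\
2&13, 17&5&none\\
2&21, 24, 33&1&$k(\sqrt{-3})$, $1$\\
2&28&1&$k(\sqrt{-1})$, $1$\\
2&29, 37, 40, 41&1&none\\
3&49&16&$\Q(\xi_7)$, $7$\\
3&81&7&$\Q(\xi_9)$, $3$\\
4&725&5&none\\
4&1125, 2000, 2304&1&$\Q(\xi_{15})$, $\Q(\xi_{20})$, $\Q(\xi_{24})$ respectively, $1$\\
4&1600, 1957, 2048, 2225&1&none\\ \bottomrule
\end{tabular}
\end{center}

We justify the last column. The extensions with $f=1$ are given by genus theory for $d=2$, and by (N2) for $d=4$. For $f>1$, the relative discriminant has squarefree odd part, and a dyadic prime dividing it does so at least twice. Together with (N3), this leaves the listed values of $f$ and four more pairs $(D_k,f)$, namely $(5,29)$, $(8,8)$, $(12,4)$ and $(17,4)$.

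The first pair gives the totally real quartic field of discriminant $725$. The second does not occur, because the unit group modulo $(\sqrt2)^3$ is cyclic of order $4$ and has no primitive quadratic character. The third does not occur, because the totally positive unit $2+\sqrt3$ generates the unit group modulo $2$. In the fourth case the character of the conductor takes the value $-1$ at $-1$, so exactly one real place ramifies.

Finally, the fields $k$ that remain with $f>1$ have narrow class number one. So a quadratic extension is determined by a character of the unit group modulo its conductor. There is one such character in each listed case, except for $(5,16)$. There the three extensions are generated by the square roots of $-1$ and $\pm\frac{1+\sqrt5}2$, and only the first is a CM field.
\end{proof}

\end{document}
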